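# Second-Order Accuracy of Conditional Mean Dependence Tests in High Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large groups of covariates whose effect on a response is tested jointly, such as gene sets, are often strongly dependent. Zhang, Yao and Shao (2018) proved that their statistic for conditional mean dependence is asymptotically normal when no eigenvalue of its kernel dominates, and they left open the second-order accuracy of their wild bootstrap. We drop the eigenvalue condition and prove error bounds that depend neither on the dimension nor on the spectrum. Under moment conditions and a bounded conditional density for the response, the upper tail of the studentized statistic is within $O(n^{-1+\epsilon})$ of that of a weighted sum of chi-squared variables, for every $\epsilon>0$. The size of the wild bootstrap test is within $O(n^{-1+\epsilon})$ of its nominal level. Under the moment conditions alone, the error of the normal approximation is of the same order as the sum of the cubed normalized eigenvalues, up to $O(n^{-1+\epsilon})$. Our conditions on the covariates hold for every Gaussian design.

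## 1. Introduction

A first question in regression is whether the covariates $X=(x_1,\dots,x_p)^T$ carry any information about the mean of the response $Y$. When $p$ may far exceed the sample size $n$, a tractable model-free formulation is
$$H_0':\quad E[Y|x_j]=E[Y]\ \text{ almost surely, for all }1\le j\le p.$$
Zhang, Yao and Shao (2018), ZYS hereafter, test $H_0'$ by summing $p$ estimated martingale difference divergences [MDD; Shao and Zhang (2014)]. The leading term of their statistic is a degenerate $U$-statistic. Let $\lambda_1\ge\lambda_2\ge\cdots\ge0$ be the eigenvalues of its kernel, scaled so that $\sum_k\lambda_k^2=1$. Their main theorem gives a normal limit under moment conditions and the condition $\sum_k\lambda_k^4\to0$ of Hall (1984).

That theorem gives no rate, and a single common factor in the covariates can violate its eigenvalue condition. ZYS also propose a studentized wild bootstrap, prove its consistency under the same conditions, and list its second-order accuracy as an open problem.

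In this paper we replace the normal law by that of $Q=2^{-1/2}\sum_k\lambda_k(g_k^2-1)$, where the $g_k$ are independent standard normal variables. Under stronger moment conditions, we obtain three results for the statistic and the bootstrap of ZYS, without modifying either.

1. For every spectrum, $Q$ approximates the upper tail of the statistic with error $O(n^{-1/2+\epsilon})$. The error is $O(n^{-1+\epsilon})$ if the response has a bounded conditional density, or if the spectrum is not concentrated on a few eigenvalues.
2. The Kolmogorov distance to the normal law is of exact order $\sum_k\lambda_k^3$, up to an additive $O(n^{-1+\epsilon})$.
3. The error in the size of the bootstrap test obeys the bounds in item 1. This answers the question of ZYS, also in settings where the statistic is not asymptotically normal.

Several lines of work are related. Rates of normal approximation for such statistics appear in Gao, Fan, Lv and Shao (2021), Gao and Shao (2023) and Liu, Shao and Shi (2025). With bounded standardized moments, the best bound known to us is of order $(\sum_k\lambda_k^4)^{1/2}+n^{-1/2}$. Since $\sum_k\lambda_k^3\le(\sum_k\lambda_k^4)^{1/2}$, item 2 sharpens both terms.

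Without eigenvalue conditions, Wang and Xu (2022) found all limit laws of a two-sample statistic and proved the consistency of a randomization test. Huang, Liu, Duncan and Gandy (2023) obtained the rate $n^{-1/14}$ for general kernels with three moments. Huang, Austern and Orbanz (2024) showed that in that generality the error over the whole line can be of order $n^{-1/12}$. Cai and Hu (2026) treat maxima of many degenerate $U$-statistics, with rates of about $n^{-1/8}$, and justify a multiplier bootstrap. Our faster rates exploit higher moments and the positivity of the kernel.

For a fixed kernel, Bentkus and Götze (1999) proved the optimal rate $O(n^{-1})$ for the unstudentized statistic. Their constant diverges as $\lambda_9\to0$, which happens both under Hall's condition and when one eigenvalue carries almost all the mass. Second-order bootstrap theory in high dimension is available for maxima of sums [Koike (2024)]. We know of no such result for degenerate $U$-statistics that is uniform in the spectrum.

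The proofs borrow several classical ideas. These are Lindeberg replacement for multilinear forms [Rotar (1979)], cancellation of the $n^{-1/2}$ term by symmetry [Esseen (1945)], sample splitting and symmetrization for characteristic functions [Götze (1979); Bentkus and Götze (1999)], and linearization of a bootstrap critical value [Hall (1992)]. Smoothness of the inputs has been used in invariance principles by Bally and Caramellino (2019). The main new ingredient is a small ball estimate in the upper tail that holds for every spectrum (Lemma A.3). We also need a dimension-free linearization of the bootstrap law (Lemma A.7).

Section 2 states the results and discusses the assumptions, and Section 3 concludes. All proofs are in the technical appendix.

## 2. Conditional mean dependence testing

Let $Z_i=(X_i,Y_i)$, $1\le i\le n$, be independent copies of $Z=(X,Y)$. Primes denote further independent copies. Both $p$ and the law of $Z$ may change with $n$. We standardize so that $EY=0$ and $EY^2=1$, which does not affect the test. We assume that $E[(1+Y^2)|x_j|]$ is finite for each $j$, and we write $\|\cdot\|_q$ for the $L_q$ norm.

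### 2.1. The MDD-based test and its spectrum

The $\mathcal U$-centered version of a symmetric matrix $(a_{kl})$ with zero diagonal is
$$\tilde a_{kl}=a_{kl}-\frac{a_{k\cdot}+a_{l\cdot}}{n-2}+\frac{a_{\cdot\cdot}}{(n-1)(n-2)},\qquad k\ne l,$$
where dots denote sums. Put $A_{kl}=|X_k-X_l|_1$ (the $\ell_1$ distance), $B_{kl}=(Y_k-Y_l)^2/2$ and $d_{kl}=\tilde A_{kl}\tilde B_{kl}$. Then $M_n=\{n(n-3)\}^{-1}\sum_{k\ne l}d_{kl}$ is unbiased for $\sum_jMDD(Y|x_j)^2$. Define
$$U(X,X')=E[\,|X-X'|_1\mid X]+E[\,|X-X'|_1\mid X']-|X-X'|_1-E|X-X'|_1,$$
and let $H(Z,Z')=YY'U(X,X')$. We assume $0<\mathcal S^2:=EH(Z,Z')^2<\infty$. With $N=\binom n2^{1/2}$, the leading term, the infeasible statistic and the test statistic of ZYS are
$$W_n=\frac1{N\mathcal S}\sum_{k<l}H(Z_k,Z_l),\qquad \breve T_n=\frac{NM_n}{\mathcal S},\qquad T_n=\frac{NM_n}{\hat{\mathcal S}}.$$
Here $\hat{\mathcal S}^2=(c_nN^2)^{-1}\sum_{k<l}d_{kl}^2$, where $c_n=1+O(n^{-1})$ is a deterministic correction, and $0/0=0$.

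Let $\phi(X)=\sqrt2\,(\mathbf 1\{x_j\le\cdot\}-P(x_j\le\cdot))_{j\le p}$, an element of the Hilbert space $L^2(\mathbb R)^p$. The identity $|x-x'|=\int(\mathbf 1\{x\le s\}-\mathbf 1\{x'\le s\})^2ds$ gives $U(X,X')=\langle\phi(X),\phi(X')\rangle$. Hence
$$H(Z,Z')/\mathcal S=\langle\xi,\xi'\rangle,\qquad \xi=\mathcal S^{-1/2}\,Y\phi(X),\tag{2.1}$$
and $E\xi=0$ under $H_0'$. Let $\lambda_1\ge\lambda_2\ge\cdots\ge0$ be the eigenvalues of the covariance operator $\Sigma$ of $\xi$. They are also the eigenvalues of the kernel $H/\mathcal S$, and $\sum_k\lambda_k^2=1$. Put
$$Q=\frac1{\sqrt2}\sum_k\lambda_k(g_k^2-1),\qquad G(y)=P(Q>y),\qquad \gamma=\sum_k\lambda_k^3,\qquad \delta_r=\sum_{k>r}\lambda_k^2 .$$

### 2.2. Approximation of the null distribution

**Assumption 2.1.** For every $q\ge2$ there is a constant $K_q$ such that $\|Y\|_q\le K_q$ and $\|U(X,X')\|_q\le K_q\mathcal S$.

**Assumption 2.2.** Almost surely, $E[Y^2|X]>0$ and the conditional law of $Y/E[Y^2|X]^{1/2}$ given $X$ has a density bounded by a constant $M$.

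**Theorem 2.1.** *Let $\epsilon>0$ and $a>-1/\sqrt2$. Suppose that $H_0'$ and Assumption 2.1 hold, and let $T$ be any of $W_n$, $\breve T_n$ and $T_n$.*

*(i) We have $\sup_{y\ge a}|P(T>y)-G(y)|\le Cn^{-1/2+\epsilon}$.*

*(ii) If Assumption 2.2 also holds, then $\sup_{y\ge a}|P(T>y)-G(y)|\le Cn^{-1+\epsilon}$.*

*(iii) There is an integer $r$, depending only on $\epsilon$, such that if $\delta_r\ge\delta>0$, then $\sup_{y\in\mathbb R}|P(T>y)-G(y)|\le Cn^{-1+\epsilon}$.*

*The constant $C$ depends only on $\epsilon$, $a$ and $(K_q)$, together with $M$ in (ii) and $\delta$ in (iii).*

Parts (i) and (ii) place no restriction on the spectrum. Part (iii) needs no smoothness, and its hypothesis is weaker than Hall's condition because $\delta_r\ge1-r\lambda_1^2$. The next result identifies the error made by using normal critical values.

**Theorem 2.2.** *Suppose that $H_0'$ and Assumption 2.1 hold, and let $T$ be as above. For every $\epsilon>0$,*
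$$c\gamma-Cn^{-1+\epsilon}\le\sup_y|P(T\le y)-\Phi(y)|\le C(\gamma+n^{-1+\epsilon}),$$
*where $\Phi$ is the standard normal distribution function, $c>0$ is absolute, and $C$ depends only on $\epsilon$ and $(K_q)$.*

For Gaussian quadratic forms, the role of the third cumulant as an exact rate is known from Nourdin and Peccati (2015). Theorem 2.2 shows that sampling, centering and studentization together add only $O(n^{-1+\epsilon})$.

**Remark 2.1.** For $W_n$, the exponents and the range of $y$ in Theorem 2.1 are sharp up to $\epsilon$. Let $p=1$ and let $x_1$ be a random sign independent of $Y$. Then $H=(x_1Y)(x_1'Y')$ and $Q=(g_1^2-1)/\sqrt2$.

If $Y$ is also a random sign, $W_n$ has atoms of order $n^{-1/2}$ in $[0,\infty)$, so (i) cannot be improved. If $Y$ is normal, identity (A.7) below gives $P(W_n>0)-G(0)\sim G''(0)/(2n)$ with $G''(0)>0$, so (ii) cannot be improved. The same identity gives $P(W_n\le-1/\sqrt2)\ge cn^{-1/4}$, whereas $P(Q\le-1/\sqrt2)=0$.

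### 2.3. Discussion of the conditions

Assumption 2.1 does not require weak dependence among the covariates.

**Proposition 2.1.** *Suppose that the moments of $Y$ of each order are bounded and that $E[Y^2|X]\ge c_0>0$. Then Assumption 2.1 holds, with constants free of $p$, in each of the following cases.*

*(i) $X$ is Gaussian with any nonzero covariance matrix. The constants do not depend on this matrix.*

*(ii) After a permutation, $(x_j)$ is $L$-dependent with $L$ fixed, the centered moments of $x_j$ of each order are bounded uniformly in $j$, and the squared distance variances satisfy $dcov(x_j,x_j)^2\ge c_0$.*

**Example 2.1.** Let $Y$ be normal and independent of $X$. If $X\sim N(0,I_p)$, then $\Sigma$ consists of $p$ identical blocks, so $\gamma=cp^{-1/2}$. For any fixed $\epsilon>0$ and large $n$, the normal approximation therefore has error of exact order $p^{-1/2}$ whenever $p\le n^{2-\epsilon}$.

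Now let $x_j=(\varsigma_0+\varsigma_j)/\sqrt2$ with independent standard normal $\varsigma_j$, as in Example 4.2 of ZYS. Testing the kernel against $Y\varsigma_0$ gives $\lambda_1\ge p\,MDD(\varsigma_0|x_1)^2/\mathcal S\ge c$. The normal approximation is then inconsistent, but Theorem 2.1(ii) still applies.

Assumption 2.1 is stronger than the moment conditions of ZYS, which read
$$\frac{EH(Z,Z')^4}{n^2\mathcal S^4}+\frac{E[H(Z,Z'')^2H(Z',Z'')^2]}{n\mathcal S^4}+\frac{E[Y^2U(X,X')^2]}{n\mathcal S^2}+\frac{EU(X,X')^2}{n^2\mathcal S^2}\to0.\tag{2.2}$$
For completeness, we record what holds under (2.2) alone. The following statement contains their Theorem 2.1. Its proof is a routine replacement argument of the kind used by Wang and Xu (2022).

**Proposition 2.2.** *Under $H_0'$ and (2.2), $\sup_y|P(T>y)-G(y)|\to0$ for $T=W_n$ and $T=\breve T_n$. Each statistic converges in law to $N(0,1)$ if and only if $\sum_k\lambda_k^4\to0$.*

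### 2.4. Wild bootstrap

Let $e_1,\dots,e_n$ be independent standard normal variables, independent of the data. The bootstrap statistic of ZYS is
$$T_n^*=\frac{\sum_{k<l}d_{kl}e_ke_l}{(\sum_{k<l}d_{kl}^2e_k^2e_l^2)^{1/2}}.$$
Write $P^*$ and $E^*$ for probability and expectation given the data, and let $\hat G(y)=P^*(T_n^*\ge y)$. The level $\alpha$ test rejects when the $p$-value $\hat G(T_n)$ is below $\alpha$.

**Theorem 2.3.** *Let $\epsilon>0$ and $0<\alpha<1/3$. Under $H_0'$ and Assumption 2.1,*
$$|P\{\hat G(T_n)<\alpha\}-\alpha|\le Cn^{-1/2+\epsilon}.$$
*If, in addition, either Assumption 2.2 or the hypothesis of Theorem 2.1(iii) holds, then*
$$|P\{\hat G(T_n)<\alpha\}-\alpha|\le Cn^{-1+\epsilon}.$$
*The constant depends only on $\epsilon$, $\alpha$, $(K_q)$ and, where used, $M$ or $\delta$.*

**Remark 2.2.** The second bound is not a consequence of closeness of $\hat G$ to $G$, since the spectrum is estimated with errors that can be of order $n^{-1/2}$. The proof shows that the leading error in the critical value is a linear statistic. Such a statistic is nearly odd under a change of sign of the observations, while $W_n$ is even. Its first-order effect on the size therefore cancels.

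## 3. Conclusion

The eigenvalue condition of ZYS is needed for normal critical values, but not for their bootstrap test. Under our assumptions that test is second-order accurate, uniformly over the dimension and the spectrum. Proposition A.1 below is stated for general positive semidefinite kernels and may be useful for other distance-based tests.

Several points remain open. We have not removed the factor $n^\epsilon$ or minimized the number of moments, of which only finitely many are used for each $\epsilon$. We have not treated the Monte Carlo error from finitely many bootstrap draws, nor the quantile test of ZYS with an estimated quantile.

## Appendix A. Technical appendix

### A.1. Preliminaries

Fix $0<\eta\le1/200$. Constants $C,c>0$ may depend on $\eta$, on the fixed parameters in the statement at hand, and on the order of a moment. They never depend on $n$, $p$ or the spectrum. We may assume that $n$ exceeds such a constant.

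Write $\Xi=O_\star(b)$ if $\|\Xi\|_q\le C_qb$ for every $q$. A number is *negligible* if it is at most $C_Kn^{-K}$ for every $K$, and an event is negligible if its probability is. Thus $\Xi=O_\star(b)$ implies that $\{|\Xi|>n^\eta b\}$ is negligible. Let $\|f\|_{(k)}=\max_{j\le k}\sup|f^{(j)}|$ and $\imath=\sqrt{-1}$.

For independent $V_1,\dots,V_n$, let $E_B$ denote integration over $(V_i)_{i\in B}$, and put $D_i=1-E_{\{i\}}$. A kernel is *canonical* if it integrates to zero in each argument. We use the following inequalities for $q\ge2$:
$$\Big\|\sum_Ik_I\Big\|_q^2\le C\sum_I\|k_I\|_q^2,\qquad \|\Xi-E_B\Xi\|_q^2\le C\sum_{i\in B}\|D_i\Xi\|_q^2,\tag{A.1}$$
$$\Big\|\Xi-E\Xi-\sum_i(E[\Xi|V_i]-E\Xi)\Big\|_q\le Cn\max_{i\ne j}\|D_iD_j\Xi\|_q.\tag{A.2}$$
Here $k_I$ is a canonical function of $(V_i)_{i\in I}$ with $1\le|I|\le4$, and $\Xi$ is any function of $V_1,\dots,V_n$. All three follow by iterating Burkholder's inequality $\|\sum M_i\|_q^2\le C_q\sum\|M_i\|_q^2$ for martingale differences. For (A.2), the variable on the left equals $\sum_j\sum_{i<j}E[D_iD_j\Xi\mid V_1,\dots,V_i,V_j]$.

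For i.i.d. variables and a symmetric canonical kernel $h$, the Rosenthal inequality of Giné, Latała and Zinn (2000) bounds $E|\sum_{i\ne j\le m}h(V_i,V_j)|^q$ by
$$C_q\{m^q(Eh^2)^{q/2}+m^{1+q/2}E(E[h^2|V_1])^{q/2}+m^2E|h|^q\}.$$
Hence, for $q\ge4$,
$$\Big\|m^{-1}\sum_{i\ne j\le m}h(V_i,V_j)\Big\|_q\le C(\|h\|_2+m^{-1/4}\|h\|_q).\tag{A.3}$$

A *normalized sum of order $d$* is $n^{-d/2}$ times a sum, over distinct indices, of canonical kernels $k_{i_1\dots i_d}(V_{i_1},\dots,V_{i_d})=O_\star(1)$. By (A.1), such a sum is $O_\star(1)$, and the part of it that involves a given $V_i$ is $O_\star(n^{-1/2})$.

**The general setting.** In Sections A.2–A.5, the $V_i$ are i.i.d. and $\xi_i=\xi(V_i)$ takes values in a real separable Hilbert space. We assume that $E\xi=0$ and $E\|\xi\|^2<\infty$, that the covariance operator satisfies $\operatorname{tr}\Sigma^2=1$, and that $\langle\xi_1,\xi_2\rangle=O_\star(1)$. Define $\lambda_k$, $\delta_r$, $Q$ and $G$ as in Section 2.1. We study
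$$F=W+\theta R,\qquad W=N^{-1}\sum_{i<j}\langle\xi_i,\xi_j\rangle,\qquad R=P_1+WP_1'+P_3,\tag{A.4}$$
where $P_1,P_1',P_3$ are normalized sums of orders $1,1,3$ and $\theta$ is a number with $|\theta|\le n^{-1/2+\eta}$. Then $R=O_\star(1)$, $D_iR=O_\star(n^{-1/2})$, and $R$ is a sum of functions of at most three of the $V_i$.

For a vector $v$, put
$$\psi(v)=Ee^{\imath\langle v,\xi\rangle},\qquad\sigma(v)=\|\langle v,\xi\rangle\|_2,\qquad\kappa(v)=\|\langle v,\xi\rangle\|_4.$$
If $v$ is random and independent of $\xi$, then $\|\sigma(v)\|_q\le\|\kappa(v)\|_q\le\|\langle v,\xi\rangle\|_q$ for $q\ge4$. It follows by conditioning that $\langle\zeta,\xi\rangle$ and $\langle\zeta,\zeta'\rangle$ are $O_\star(1)$ when $\zeta,\zeta'\sim N(0,\Sigma)$ and $\xi$ are independent. Taylor's formula gives
$$|\psi(v)|\le\exp\{-\sigma(v)^2/2+\kappa(v)^3/6\}\quad\text{if }\sigma(v)\le1.\tag{A.5}$$
In particular, $|\psi(v)|\le e^{-\sigma(v)^2/3}$ whenever $\kappa(v)^3\le\sigma(v)^2$. Finally, for $s>0$,
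$$\prod_k(1+s\lambda_k^2)\ge s^r\sum_{k_1<\dots<k_r}\lambda_{k_1}^2\cdots\lambda_{k_r}^2\ge(s\delta_r)^r/r!.\tag{A.6}$$
The last step holds because removing fewer than $r$ terms from $\sum_k\lambda_k^2$ leaves at least $\delta_r$.

### A.2. Smooth test functions

**Lemma A.1.** *Let $\mathbf P$ be a vector of normalized sums of orders $d_1,\dots,d_s$ in independent variables, not necessarily identically distributed. Suppose that the third partial derivatives of $\Psi(\mathbf y)$ are bounded by $(1+|\mathbf y|)^3$, and that $\Psi$ changes sign when every $y_j$ is multiplied by $(-1)^{d_j}$. Then $|E\Psi(\mathbf P)|\le Cn^{-1/2}$, where $C$ depends on the kernels only through a bound on their $L_6$ norms.*

*Proof.* Multiply each term with indices $i_1,\dots,i_d$ by $s_{i_1}\cdots s_{i_d}$. If the $s_i$ are independent random signs, the expectation of $\Psi$ vanishes, since $(s_i)$ and $(-s_i)$ have the same law.

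Start from $s_1=\dots=s_n=1$ and randomize one sign at a time. At step $i$ the vector is $\mathbf P^0+s_i\mathbf y$. Here $\mathbf P^0$ involves neither $V_i$ nor $s_i$, and $E_{\{i\}}\mathbf y=0$. Also $\|\mathbf P^0\|_6\le C$ and $\|\mathbf y\|_6\le Cn^{-1/2}$. The expectation changes by $\frac12E[\Psi(\mathbf P^0+\mathbf y)-\Psi(\mathbf P^0-\mathbf y)]$ in absolute value. In the Taylor expansion the even terms cancel, the linear term has mean zero, and the remainder is $O(n^{-3/2})$. Sum over $i$. $\square$

**Lemma A.2.** *We have $|Ef(F)-Ef(Q)|\le C\|f\|_{(6)}(n^{-1}+|\theta|n^{-1/2}+\theta^2)$.*

*Proof.* Let $\|f\|_{(6)}=1$. Then $Ef(F)=Ef(W)+\theta E[Rf'(W)]+O(\theta^2)$. Lemma A.1, applied to $(W,P_1,P_1',P_3)$, gives $E[Rf'(W)]=O(n^{-1/2})$.

Next replace the $\xi_i$ in $W$, one at a time, by independent $\zeta_i\sim N(0,\Sigma)$. At step $i$ we compare $W^0+n^{-1/2}A(\xi_i)$ with $W^0+n^{-1/2}A(\zeta_i)$. Here $W^0$ is the part not involving index $i$, and $A(v)=n^{1/2}N^{-1}\sum_{j\ne i}\langle v,\xi_j^\circ\rangle$, where $\xi_j^\circ$ is the current vector in position $j$.

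Expand $f$ around $W^0$. The terms of orders one and two have equal means, and the remainders of order four are $O(n^{-2})$. The Gaussian term of order three has mean zero. It remains to bound $n^{-3/2}E[A(\xi_i)^3f'''(W^0)]$.

Given $\xi_i=v$, put $b(v)=1+\|\langle v,\xi\rangle\|_6$. Then $A(v)/b(v)$ is a sum of order one whose kernels have bounded $L_6$ norms. Lemma A.1 with $\Psi(w,y)=y^3f'''(w)$ bounds the conditional expectation by $Cb(v)^3n^{-1/2}$. Since $Eb(\xi)^3\le C$, each step costs $O(n^{-2})$, and the total cost is $O(n^{-1})$.

Finally, apply to $(\zeta_1,\dots,\zeta_n)$ an orthogonal matrix with constant first row, giving $(\zeta_1',\dots,\zeta_n')$. Then $\sum_{i\ne j}\langle\zeta_i,\zeta_j\rangle=(n-1)\|\zeta_1'\|^2-\sum_{i\ge2}\|\zeta_i'\|^2$. Hence the Gaussian version of $W$ equals
$$(1-n^{-1})^{1/2}Q_1-\{n(n-1)\}^{-1/2}\sum_{i\ge2}Q_i,\tag{A.7}$$
where the $Q_i$ are independent copies of $Q$. [A pair-sum identity of this kind is also used by Cai and Hu (2026).] The second term is independent of the first and has mean zero and variance $1/n$. Replacing (A.7) by $Q_1$ therefore costs $O(n^{-1})$. $\square$

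### A.3. A small ball estimate

**Lemma A.3.** *Let $S=m^{-1/2}\sum_{i\le m}\xi_i$, and let $W_{[m]}$ be the statistic $W$ for sample size $m$. Fix $r\ge1$, $K\ge1$ and $b>-1/\sqrt2$. For $m^{-1/10}\le u\le1$,*

*(i) $P\{\sigma(S)\le u\}\le C(u^2/\delta_r)^{r/2}+Cm^{-K}$;*

*(ii) $P\{\sigma(S)\le u,\ W_{[m]}\ge b\}\le Cu^K$.*

*Proof.* (i) Let $\zeta\sim N(0,\Sigma)$ be independent of $S$, and put $w=\zeta/(u\sqrt m)$. Then
$$P\{\sigma(S)\le u\}\le e^{1/2}Ee^{-\sigma(S)^2/(2u^2)}=e^{1/2}Ee^{\imath\langle S,\zeta\rangle/u}=e^{1/2}E\psi(w)^m.$$
Outside an event of probability $Cm^{-K}$ we have $\kappa(\zeta)\le m^{1/15}$, and hence $\kappa(w)\le m^{-1/3}$. There (A.5) gives $|\psi(w)|^m\le Ce^{-\sigma(\zeta)^2/(2u^2)}$. The last exponential has mean $\prod_k(1+\lambda_k^2/u^2)^{-1/2}$. Apply (A.6).

(ii) We may assume that $b<0$, that $K$ is an integer and that $u$ is small. Take $r=2K$. If $\delta_r\ge u$, part (i) suffices.

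Otherwise $I=\{k:\lambda_k^2\ge u\}$ is contained in $\{1,\dots,r\}$, and $\sum_{k\notin I}\lambda_k^2\le(r+1)u$. Let $\Pi$ be the projection on the eigenvectors with indices in $I$. Then $\|\Pi v\|^2\le u^{-1/2}\sigma(v)^2$ for every $v$. With $h(V_1,V_2)=\langle(1-\Pi)\xi_1,\xi_2\rangle$,
$$\{2(m-1)/m\}^{1/2}W_{[m]}=\|\Pi S\|^2-\frac1m\sum_i\|\Pi\xi_i\|^2+\frac1m\sum_{i\ne j}h(V_i,V_j).\tag{A.8}$$
On the event in (ii), the left side is at least $\sqrt2\,b>-1$, and $\|\Pi S\|^2\le u^{3/2}$. Since $0\le\lambda_k\le1$,
$$E\|\Pi\xi\|^2=\sum_{k\in I}\lambda_k\ge\sum_{k\in I}\lambda_k^2\ge1-(r+1)u.$$
Both $\|\Pi\xi\|^2$ and $h$ are $O_\star(u^{-1/2})$, and $\|h\|_2^2\le(r+1)u$. By (A.1), (A.3) and $m\ge u^{-10}$, each of the last two terms of (A.8) differs from its mean by $O_\star(u^{1/2})$. For the event in (ii) to occur, one of these deviations must exceed a fixed positive constant. Markov's inequality finishes the proof. $\square$

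### A.4. Decay of the characteristic function

We distinguish three cases.

- **Case 1.** No further assumption is made. Put $\tau_1=n^{1/2-5\eta}$.
- **Case 2.** For some $c_0>0$ and all $v$, $|\psi(v)|\le1-c_0E\min(\langle v,\xi\rangle^2,1)$. Put $\tau_1=n^{1-14\eta}$.
- **Case 3.** We have $\delta_r\ge\delta>0$ for $r=\lceil4/\eta\rceil$. Put $\tau_1=n^{1-14\eta}$.

In Cases 1 and 2, fix $-1/\sqrt2<a'<a$ and a smooth function $0\le\chi\le1$ that vanishes on $(-\infty,a']$ and equals one on $[a,\infty)$. In Case 3, let $\chi\equiv1$ and $a=a'=-\infty$. In all cases put $\tau=n^{4\eta}$.

To cover the bootstrap we allow some conditioning. Let $O_i=O(V_i)$, $\mathcal O=(O_1,\dots,O_n)$ and $\psi_i(v)=E[e^{\imath\langle v,\xi_i\rangle}|O_i]$. We assume
$$E|\psi_i(v)|=|\psi(v)|\quad\text{for all }v.\tag{A.9}$$
This holds if $O_i$ is constant, and also if $\psi_i\ge0$.

**Lemma A.4.** *Uniformly for $\tau\le|t|\le\tau_1$, the quantity $E\big|E[\chi(F)e^{\imath tF}|\mathcal O]\big|$ is negligible in Cases 1 and 2, and is at most $Cn^{-2}$ in Case 3.*

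*Proof.* **Step 1: expansion on a small block.** Take $t>0$ and $m=\lfloor n^{1-\eta}/t\rfloor$, so that $n^{13\eta}/2\le m\le n^{1-5\eta}$. Let $B=\{1,\dots,m\}$, and put
$$v=N^{-1}\sum_{j>m}\xi_j,\qquad F_0=N^{-1}\sum_{m<i<j}\langle\xi_i,\xi_j\rangle+\theta E_BR,\qquad\Lambda=\sum_{i\in B}\langle v,\xi_i\rangle.$$
Then $F=F_0+\Lambda+\mathcal E$, where
$$\mathcal E=N^{-1}\sum_{i<j\le m}\langle\xi_i,\xi_j\rangle+\theta(R-E_BR).$$
By (A.1), $\Lambda=O_\star(\sqrt{m/n})$ and $\mathcal E=O_\star(m/n+n^{\eta}\sqrt m/n)$. Thus $\Lambda$ and $t\mathcal E$ are both $O_\star(n^{-\eta})$. For any fixed $k$, Taylor's formula gives
$$\chi(F)e^{\imath tF}=e^{\imath t(F_0+\Lambda)}\Theta+O_\star(n^{-k\eta}),\qquad\Theta=\sum_{0\le i,j<k}\frac{\chi^{(i)}(F_0)(\Lambda+\mathcal E)^i(\imath t\mathcal E)^j}{i!\,j!}.$$
We have $\|\Theta\|_2\le C$, and $\Theta=0$ when $F_0<a'$. For fixed $(V_j)_{j>m}$, $\Theta$ is a sum of functions of at most $6k$ of the variables in the block.

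**Step 2: removing the dependence on part of the block.** Choose disjoint sets $B_0,\dots,B_{6k}\subset B$ of size $m'=\lfloor m/(6k+1)\rfloor$. Each summand of $\Theta$ misses one of these sets, so $\prod_j(1-E_{B_j})\Theta=0$. Expanding the product writes $\Theta$ as a signed sum of boundedly many terms $\Theta'$. Each $\Theta'$ is free of the variables in some $B_j$, vanishes when $F_0<a'$, and satisfies $\|\Theta'\|_2\le C$.

For such a term, condition on $\mathcal O$ and on all $V_i$ with $i\notin B_j$. Only the factor $\prod_{i\in B_j}e^{\imath t\langle v,\xi_i\rangle}$ remains random, and its conditional mean is $\prod_{i\in B_j}\psi_i(tv)$. Take absolute values and integrate over $(O_i)_{i\in B_j}$ using (A.9). The Cauchy–Schwarz inequality then gives
$$E\big|E[\chi(F)e^{\imath tF}|\mathcal O]\big|\le Cn^{-k\eta}+C\big(E[\mathbf 1\{F_0\ge a'\}|\psi(tv)|^{2m'}]\big)^{1/2}.\tag{A.10}$$
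Since $k$ is arbitrary, it remains to bound the last expectation.

**Step 3: Cases 1 and 2.** We have $\theta E_BR=O_\star(n^{-1/2+\eta})$ and $m=o(n)$. So, outside a negligible event, $F_0\ge a'$ implies that the statistic $W_{[n-m]}$ built from $(\xi_j)_{j>m}$ exceeds a fixed $b>-1/\sqrt2$. Apply Lemma A.3(ii) with $u=n^{-\eta}$, and note that $\kappa(v)=O_\star(n^{-1/2})$. Outside a negligible event, $F_0\ge a'$ thus implies
$$\sigma(v)\ge n^{-1/2-\eta},\qquad\kappa(v)\le n^{-1/2+\eta}.$$
Put $t_1=n^{1/2-5\eta}$. For $t\le t_1$, these bounds give $\kappa(tv)^3\le\sigma(tv)^2$, so
$$|\psi(tv)|^{2m'}\le\exp(-cmt^2n^{-1-2\eta})\le\exp(-ctn^{-3\eta})\le\exp(-cn^\eta).$$
For $t>t_1$ in Case 2, the inequality $\min(s,1)\ge s-s^2$ gives
$$1-|\psi(tv)|\ge c_0\{t_1^2\sigma(v)^2-t_1^4\kappa(v)^4\}\ge c_0(n^{-12\eta}-n^{-16\eta}).$$
Since $m'\ge cn^{13\eta}$, we again get $|\psi(tv)|^{2m'}\le\exp(-cn^\eta)$.

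**Step 4: Case 3.** Let $S=(2m')^{-1/2}\sum_{i\le m'}(\xi_i-\xi_i')$, with independent copies $\xi_i'$, and put $s=t\sqrt{2m'}/N$. Exchanging the order of integration,
$$E|\psi(tv)|^{2m'}=E\exp\{\imath t\sqrt{2m'}\langle v,S\rangle\}=E\psi(sS)^{n-m}.$$
Here $s^2\asymp tn^{-1-\eta}$, so $s\le n^{-5\eta}$. Apply Lemma A.3(i) to the vectors $(\xi_i-\xi_i')/\sqrt2$, which have covariance $\Sigma$, with $u=n^{-\eta}\ge(m')^{-1/10}$. Outside an event of probability $Cn^{-4}$, we obtain $\sigma(S)\ge n^{-\eta}$ and $\kappa(S)\le n^\eta$. There $\kappa(sS)^3\le\sigma(sS)^2$, so
$$|\psi(sS)|^{n-m}\le\exp(-cs^2n^{1-2\eta})\le\exp(-cn^\eta).$$
The expectation in (A.10) is therefore at most $Cn^{-4}$. $\square$

### A.5. A general approximation result

We use one standard fact. From any sequence of spectra one can extract a subsequence along which $\lambda_k\to\mu_k$ for each $k$. Along it,
$$Q\to^dQ_\infty=\mu_0g_0+2^{-1/2}\sum_{k\ge1}\mu_k(g_k^2-1),\qquad\mu_0^2=1-\sum_{k\ge1}\mu_k^2;\tag{A.11}$$
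see Wang and Xu (2022, Corollary 1). The law of $Q_\infty$ is continuous.

**Lemma A.5.** *(i) In all three cases, $|E\chi(Q)e^{\imath tQ}|\le C(1+|t|)^{-2/\eta}$. In particular, $G'$ and $G''$ are bounded by $C$ on $[a,\infty)$.*

*(ii) Let $0<\alpha<1/3$ and $G(c_\alpha)=\alpha$. Then $-\{\alpha/(1-\alpha)\}^{1/2}\le c_\alpha\le\alpha^{-1/2}$, and $\pi_\alpha:=-G'(c_\alpha)$ is bounded below by a positive constant depending only on $\alpha$.*

*Proof.* (i) Put $K=2/\eta$. In Case 3, use $|Ee^{\imath tQ}|=\prod_k(1+2t^2\lambda_k^2)^{-1/4}$ and (A.6).

In the other cases, let $|t|$ be large. Take $\xi$ Gaussian and $\theta=0$, with the auxiliary sample size $n'=\lceil|t|^{K+6}\rceil$ and the exponent $\eta'=1/\{8(K+6)\}$. Case 1 of Lemma A.4 gives $|E\chi(W)e^{\imath tW}|\le C/n'$. By Lemma A.2, replacing $W$ by $Q$ costs at most $C|t|^6/n'$. This proves the bound, and Fourier inversion gives the statement on derivatives.

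(ii) The bounds on $c_\alpha$ follow from the inequalities of Cantelli and Chebyshev. The lower bound exceeds $-1/\sqrt2$ because $\alpha<1/3$.

Suppose that $\pi_\alpha\to0$ along a sequence of spectra. Pass to a subsequence along which (A.11) holds and $c_\alpha\to c_\infty$. By (i), the densities are uniformly Lipschitz near $c_\infty$, so $P(|Q_\infty-c_\infty|<h)\le Ch^2$ for small $h$.

However, $Q_\infty$ has a density bounded below near $c_\infty$. This is clear if $\mu_0>0$. Otherwise $\mu_1>0$ and $Q_\infty=\mu_1g_1^2/\sqrt2+Q'$ with independent summands. The first has a positive continuous density on $(0,\infty)$, and $P(Q'<c_\infty)\ge1-\alpha$, so the claim follows by convolution. This is a contradiction. $\square$

Fix an even Schwartz function $\omega$ whose Fourier transform equals one on $[-1,1]$. Put
$$f_y(s)=\chi(s)\int_{-\infty}^{\tau(s-y)}\omega(z)\,dz.$$
Then $\|f_y\|_{(k)}\le C\tau^k$ and $\|f_y-f_{y'}\|_{(k)}\le C\tau^{k+1}|y-y'|$.

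**Proposition A.1.** *Let $\beta=1/2$ in Case 1, and let $\beta=1$ in Cases 2 and 3.*

*(i) We have $\sup_{y\ge a}|Ef_y(F)-G(y)|\le Cn^{-1+26\eta}$.*

*(ii) If $\{|T-F|>n^{-1+\eta}\}$ is negligible, then $\sup_{y\ge a}|P(T>y)-G(y)|\le Cn^{-\beta+26\eta}$.*

*(iii) In Case 2, outside a negligible event,*
$$\sup_{y\ge a}\big|P(F>y|\mathcal O)-E[f_y(F)|\mathcal O]\big|\le Cn^{-1+18\eta}.$$

*Proof.* We use Esseen's inequality [Petrov (1975), Chapter V] in the following form. Let $\nu$ be a finite positive measure, and let $\nu'$ be a finite signed measure of the same total mass with density bounded by $b$. Then their distribution functions differ by at most
$$C\int_{|t|\le\tau_1}|\hat\nu(t)-\hat\nu'(t)|\,|t|^{-1}dt+Cb/\tau_1.$$

For a random variable $\Xi$, take $\nu(ds)=\chi(s)P(\Xi\in ds)$, and let $\nu'$ be its convolution with $\tau\omega(\tau\,\cdot)$. Then $b\le C\tau$ and $\hat\nu'=\hat\nu$ on $[-\tau,\tau]$. For $y\ge a$, the two measures give $(y,\infty)$ the masses $P(\Xi>y)$ and $Ef_y(\Xi)$. Therefore
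$$\sup_{y\ge a}|P(\Xi>y)-Ef_y(\Xi)|\le C\int_{\tau\le|t|\le\tau_1}\frac{|E\chi(\Xi)e^{\imath t\Xi}|}{|t|}\,dt+\frac{C\tau}{\tau_1}.\tag{A.12}$$

Take $\Xi=Q$ and let $\tau_1\to\infty$ in (A.12). By Lemma A.5, $Ef_y(Q)=G(y)+O(n^{-1})$. Lemma A.2 gives $|Ef_y(F)-Ef_y(Q)|\le C\tau^6n^{-1+2\eta}$. This proves (i).

For $\Xi=F$, Lemma A.4 bounds the right side of (A.12) by $Cn^{-\beta+18\eta}$. This gives (ii) for $T=F$. The general case follows by using a slightly smaller $a$ and the bound on $G'$.

For (iii), apply (A.12) to the conditional law of $F$. The integral has negligible expectation, so it is at most $n^{-1}$ outside a negligible event. $\square$

### A.6. Stochastic expansions

We return to Section 2 and rescale $X$ so that $\mathcal S=1$. Write $U_{kl}=U(X_k,X_l)$ and $H_{kl}=Y_kY_lU_{kl}$. By Assumption 2.1 and (2.1), the general setting applies with $V_i=Z_i$. It also applies with $V_i=(Z_i,e_i)$ and the vectors $e_i\xi_i$, which have the same covariance operator $\Sigma$.

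**Lemma A.6.** *(i) For each $T\in\{W_n,\breve T_n,T_n\}$ there is an $F$ of the form (A.4), with $\theta=n^{-1/2}$, such that $\{|T-F|>n^{-1+\eta}\}$ is negligible.*

*(ii) The event $\{|T_n^*-F^*|>n^{-1+\eta}\}$ is negligible, where*
$$F^*=N^{-1}\sum_{k<l}e_ke_l\Big(H_{kl}+n^{-1}\sum_{m\ne k,l}J^*_{klm}\Big).\tag{A.13}$$
*Here $J^*_{klm}=J^*(Z_k,Z_l,Z_m,e_m)=O_\star(1)$ is even in $e_m$ and has mean zero in $(Z_m,e_m)$. In particular, $F^*$ is of the form (A.4) for the vectors $e_i\xi_i$.*

*Proof.* The operation of $\mathcal U$-centering annihilates matrices whose off-diagonal entries have the form $b_k+b_l$. Hence $d_{kl}$ is the product of the $\mathcal U$-centered versions of the off-diagonal arrays $(U_{kl})$ and $(Y_kY_l)$.

Let $(n)_d=n!/(n-d)!$. Multiplying out, as in Section 1.1 of the supplement of ZYS, gives
$$\breve T_n=W_n-\frac{2N}{(n)_3}\sum Y_kY_mU_{kl}+\frac N{(n)_4}\sum Y_mY_{m'}U_{kl},\tag{A.14}$$
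with sums over distinct indices. Both kernels are canonical, because $EY=0$, $E\phi(X)=0$ and $E\xi=0$. Thus $\breve T_n=W_n+n^{-1/2}P_3+O_\star(n^{-1})$.

Applying (A.1) to the centering terms gives
$$d_{kl}=H_{kl}+n^{-1}\sum_{m\ne k,l}J_{klm}+O_\star(n^{-1}),\tag{A.15}$$
where
$$J_{klm}=-Y_kY_l(U_{km}+U_{lm})-(Y_k+Y_l)Y_mU_{kl}.$$
This kernel has mean zero in $Z_m$, so its sum in (A.15) contributes $O_\star(n^{-1/2})$.

Square (A.15) and average over $k<l$. Up to $O_\star(n^{-1})$, $\hat{\mathcal S}^2$ is the average over distinct triples of $H_{kl}^2+2H_{kl}J_{klm}$, which has mean one. By Hoeffding's decomposition and (A.1),
$$\hat{\mathcal S}^2=1+n^{-1}\sum_m\ell(Z_m)+O_\star(n^{-1}),$$
where $\ell$ is centered and $O_\star(1)$. The event $\{\hat{\mathcal S}^2<1/4\}$ is negligible. On its complement, Taylor's formula gives
$$T_n=W_n+n^{-1/2}P_3-\frac{W_n}{2n}\sum_m\ell(Z_m)+O_\star(n^{-1}).$$
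This proves (i).

For (ii), the same argument applied to $e_k^2e_l^2(H_{kl}^2+2H_{kl}J_{klm})$ gives
$$N^{-2}\sum_{k<l}d_{kl}^2e_k^2e_l^2=1+n^{-1}\sum_m\ell_m^*+O_\star(n^{-1}),$$
where $\ell_m^*=\ell^*(Z_m,e_m)=O_\star(1)$ is centered and even in $e_m$.

The remainder in (A.15) depends only on the data. By (A.1), applied conditionally, it contributes $O_\star(n^{-1})$ to $N^{-1}\sum_{k<l}d_{kl}e_ke_l$.

Now expand the ratio as before. The terms with $m\in\{k,l\}$ add up to $-(2nN)^{-1}\sum_{k<l}e_ke_lH_{kl}(\ell_k^*+\ell_l^*)$. These summands are odd in $e_k$ and in $e_l$, hence canonical, so the sum is $O_\star(n^{-1})$. What remains is (A.13) with $J^*_{klm}=J_{klm}-H_{kl}\ell_m^*/2$. $\square$

### A.7. Proofs of Theorems 2.1 and 2.2

From now on, $\eta=\min(\epsilon/208,1/1600)$ and $r=\lceil4/\eta\rceil$.

*Proof of Theorem 2.1.* By Lemma A.6 and Proposition A.1(ii), it suffices to show that Assumption 2.2 implies Case 2.

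Let $\Xi$ have a density bounded by $M$, with $E\Xi^2=1$. For each $s$ there is a $b$ such that $1-|Ee^{\imath s\Xi}|=E[1-\cos(s\Xi-b)]$. For $0<h\le1$, consider the points $z\in[-2,2]$ at which $sz-b$ is within $h\min(|s|,1)$ of $2\pi\mathbb Z$. They form a set of measure at most $Ch$. Since $P(|\Xi|\le2)\ge3/4$, choosing $h$ small in terms of $M$ gives
$$|Ee^{\imath s\Xi}|\le1-c\min(s^2,1).$$
Apply this conditionally on $X$, and then use Jensen's inequality:
$$|\psi(v)|\le1-cE\min\{E[Y^2|X]\langle v,\phi(X)\rangle^2,1\}\le1-cE\min\{\langle v,\xi\rangle^2,1\}.\tag{A.16}$$
This is Case 2. $\square$

*Proof of Theorem 2.2.* If $\lambda_1^2>1/(2r)$, then $\gamma\ge(2r)^{-3/2}$ and the upper bound is trivial. Otherwise $\delta_r\ge1/2$, so Theorem 2.1(iii) applies. The Berry–Esseen theorem for independent summands gives $\sup_y|P(Q\le y)-\Phi(y)|\le C\gamma$, and the upper bound follows.

For the lower bound, fix a smooth nonzero function $b\ge0$ with compact support in $(0,1)$. Put $f(y)=\int b(t)\sin(ty)\,dt$, an odd Schwartz function. For $0<t<1$, the number $Ee^{\imath tQ}$ has modulus at least $e^{-1/2}$ and argument $-\vartheta(t)$, where
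$$\vartheta(t)=\frac12\sum_k\{\sqrt2t\lambda_k-\arctan(\sqrt2t\lambda_k)\}.$$
On $[0,\sqrt2]$ we have $z^3/9\le z-\arctan z\le z^3/3$. Hence $ct^3\gamma\le\vartheta(t)\le1/2$, and so $Ef(Q)\le-c\gamma$.

By Lemmas A.2 and A.6, $Ef(T)\le-c\gamma+Cn^{-1+\epsilon}$. On the other hand, $\int f\,d\Phi=0$, so
$$|Ef(T)|\le\sup_y|P(T\le y)-\Phi(y)|\int|f'|.$$
This gives the lower bound. $\square$

### A.8. Accuracy of the wild bootstrap

Put $\Gamma(f)=E^*f(F^*)$. In the next lemma, $D_i$ refers to integration over $Z_i$.

**Lemma A.7.** *For $i\ne j$, $D_i\Gamma(f)=O_\star(\|f\|_{(2)}n^{-1})$ and $D_iD_j\Gamma(f)=O_\star(\|f\|_{(4)}n^{-2})$.*

*Proof.* In (A.13), multiply $e_ke_lH_{kl}$ by $u_ku_l$, and multiply $e_ke_lJ^*_{klm}$ by $u_ku_lu_m^2$. Set $u_i=u$, $u_j=w$ and all other $u_k$ equal to one. Call the resulting polynomial $F^*(u,w)$.

We claim that the coefficient of $u^sw^{s'}$ is $O_\star(n^{-(s+s')/2})$. Group the terms according to whether they contain none, one or both of the indices $i,j$. By (A.1), the terms involving $H$ contribute $O_\star(1)$, $O_\star(n^{-1/2})$ and $O_\star(n^{-1})$, with $s+s'=0,1,2$ respectively. The terms involving $J^*$ contribute $O_\star(n^{-1/2})$, $O_\star(n^{-1})$ and $O_\star(n^{-3/2})$, with $s+s'$ at most $0,2,3$ respectively. This proves the claim.

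Let $\mathcal G(u,w)=E^*f(F^*(u,w))$. By the claim, the chain rule and Hölder's inequality, uniformly on $[0,1]^2$,
$$\partial_u^2\mathcal G=O_\star(\|f\|_{(2)}n^{-1}),\qquad\partial_u^2\partial_w^2\mathcal G=O_\star(\|f\|_{(4)}n^{-2}).$$
Changing the signs of both $u$ and $e_i$ leaves $F^*(u,w)$ unchanged. Hence $\mathcal G$ is even in $u$, and likewise in $w$. Moreover, $\mathcal G(0,w)$ is free of $Z_i$ and $\mathcal G(u,0)$ is free of $Z_j$. Since $\Gamma(f)=\mathcal G(1,1)$, Taylor's formula gives
$$D_i\Gamma(f)=D_i\int_0^1(1-u)\,\partial_u^2\mathcal G(u,1)\,du,$$
$$D_iD_j\Gamma(f)=D_iD_j\int_0^1\!\!\int_0^1(1-u)(1-w)\,\partial_u^2\partial_w^2\mathcal G(u,w)\,du\,dw.$$
The lemma follows. $\square$

*Proof of Theorem 2.3.* Choose $a$ with $-1/\sqrt2<a<-\{\alpha/(1-\alpha)\}^{1/2}$. Let $\mathcal I=\{y:|y-c_\alpha|\le n^{-1/2+10\eta}\}$.

**Step 1: smoothing.** The vectors $e_i\xi_i$ always fall under Case 2, by the argument for (A.16) with $(e,\xi)$ in place of $(Y,\phi(X))$. Take $O_i=Z_i$. Then $\psi_i(v)=e^{-\langle v,\xi_i\rangle^2/2}>0$, so (A.9) holds.

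By Lemma A.6(ii) and Markov's inequality, $P^*(|T_n^*-F^*|>n^{-1+\eta})\le n^{-1}$ outside a negligible event. Combine this with Proposition A.1(iii) and the bound $\sup|f_y-f_{y'}|\le C\tau|y-y'|$. Outside a negligible event,
$$\sup_{y\in\mathcal I}|\hat G(y)-\Gamma(f_y)|\le Cn^{-1+18\eta}.\tag{A.17}$$

**Step 2: linearization.** Write $f=f_{c_\alpha}$ and put
$$L_n=\sum_i\{E[\Gamma(f)|Z_i]-E\Gamma(f)\}.$$
The $i$th summand equals $E[D_i\Gamma(f)|Z_i]$, which is $O_\star(n^{-1+8\eta})$ by Lemma A.7. Thus $L_n$ is $n^{-1/2+8\eta}$ times a normalized sum of order one.

For $y\in\mathcal I$, Lemma A.7 with (A.2) and (A.1) gives
$$\Gamma(f)-E\Gamma(f)=L_n+O_\star(n^{-1+16\eta}),$$
$$\Gamma(f_y-f)-E\Gamma(f_y-f)=O_\star(n^{-1/2}\tau^3|y-c_\alpha|)=O_\star(n^{-1+22\eta}).$$
Proposition A.1(i) and Lemma A.5 give
$$E\Gamma(f_y)=\alpha-\pi_\alpha(y-c_\alpha)+O(n^{-1+26\eta}).$$
Apply these bounds on a grid in $\mathcal I$ of mesh $n^{-1}$, and use that $y\mapsto\Gamma(f_y)$ is $C\tau$-Lipschitz. Together with (A.17), this shows that outside a negligible event $|L_n|\le n^{-1/2+9\eta}$ and
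$$\sup_{y\in\mathcal I}|\hat G(y)-\alpha+\pi_\alpha(y-c_\alpha)-L_n|\le Cn^{-1+27\eta}.\tag{A.18}$$

**Step 3: the rejection probability.** Put $\hat c=c_\alpha+L_n/\pi_\alpha$ and $h=n^{-1+28\eta}$. Recall that $\pi_\alpha$ is bounded below. Outside a negligible event, $\hat c\pm h\in\mathcal I$, and (A.18) gives $\hat G(\hat c+h)<\alpha<\hat G(\hat c-h)$. Since $\hat G$ is nonincreasing,
$$\{T_n-L_n/\pi_\alpha>c_\alpha+h\}\subset\{\hat G(T_n)<\alpha\}\subset\{T_n-L_n/\pi_\alpha>c_\alpha-h\}$$
outside that event.

By Lemma A.6(i), $T_n-L_n/\pi_\alpha$ is within $n^{-1+\eta}$ of a statistic of the form (A.4) with $\theta=n^{-1/2+8\eta}$, again outside a negligible event. Apply Proposition A.1(ii) with $8\eta$ in place of $\eta$, in whichever case holds for $\xi$. The two outer events then have probabilities
$$G(c_\alpha\pm h)+O(n^{-\beta+208\eta})=\alpha+O(n^{-\beta+\epsilon}).$$
This proves the theorem. $\square$

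### A.9. Proofs of the propositions in Section 2.3

*Proof of Proposition 2.1.* Conditioning gives $\mathcal S\ge c_0\|U\|_2$, so it suffices to show that $\|U\|_q\le C\|U\|_2$. Recall that $\|U\|_2^2=\sum_{j,k}dcov(x_j,x_k)^2$.

(i) Discard constant coordinates. Write $x_j-x_j'=\langle a_j,B_1\rangle$, where $B_t$ is a standard Brownian motion in $\mathbb R^p$. Put $s_j=|a_j|$ and $\mathcal D=\sum_{j,k}s_js_k\rho_{jk}^2$, where $\rho_{jk}$ is the correlation of $x_j$ and $x_k$.

For standard normal variables with correlation $\rho$, the squared distance covariance is at least $\rho^2/\pi$. [See the proof of Theorem 7 of Székely, Rizzo and Bakirov (2007), and Section 1.5 of the supplement of ZYS.] By scaling, $\|U\|_2^2\ge\mathcal D/(2\pi)$.

With $g$ standard normal, let $f_t(b)=\sum_jE|\langle a_j,b\rangle+s_j\sqrt{1-t}\,g|$. Both $f_t(B_t)$ and $\nabla f_t(B_t)$ are martingales, and $\nabla f_0(0)=0$. The Hessian of $f_t$ has the form $\sum_jw_ja_ja_j^T$ with $0\le w_j\le1/(s_j\sqrt{1-t})$. Its squared Hilbert–Schmidt norm is therefore at most $\mathcal D/(1-t)$.

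We apply the Burkholder–Davis–Gundy inequality twice; its constants do not depend on the dimension. This gives
$$\big\||\nabla f_t(B_t)|\big\|_q^2\le C\mathcal D\log\frac1{1-t},\qquad\|f_1(B_1)-f_0(0)\|_q^2\le C\int_0^1\big\||\nabla f_t(B_t)|\big\|_q^2\,dt\le C\mathcal D.$$
Now $f_1(B_1)=|X-X'|_1$, and $-U$ is its doubly centered version. Hence $\|U\|_q\le4\|f_1(B_1)-f_0(0)\|_q\le C\mathcal D^{1/2}$.

(ii) Here $U$ is a sum of $p$ centered, $L$-dependent terms, each $O_\star(1)$. Splitting it into $L+1$ sums of independent terms gives $\|U\|_q\le C\sqrt p$. Also $\|U\|_2^2\ge c_0p$. $\square$

*Proof of Proposition 2.2.* Take $\mathcal S=1$. The last two sums in (A.14) have second moments at most $CE[Y^2U^2]/n$ and $CEU^2/n^2$. By (2.2), it suffices to treat $W_n$.

Make the replacement in Lemma A.2, now stopping at the third-order remainder. Let $\Delta$ denote either $n^{-1/2}A(\xi_i)$ or $n^{-1/2}A(\zeta_i)$. Note that $E\sigma(\xi)^4=E[H_{13}^2H_{23}^2]\ge1$, that $E\langle\xi,\zeta\rangle^4=3E\sigma(\xi)^4$, and that $E\langle\zeta,\zeta'\rangle^4\le9$. Conditioning on the $i$th vector gives $E\Delta^2\le C/n$ and
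$$nE\Delta^4\le C\{EH_{12}^4/n^2+E[H_{13}^2H_{23}^2]/n\}\to0.$$
By the Cauchy–Schwarz inequality, $nE|\Delta|^3\to0$ uniformly in $i$. Together with (A.7), this gives $Ef(W_n)-Ef(Q)\to0$ whenever $\|f\|_{(3)}<\infty$.

Along any subsequence satisfying (A.11), both $W_n$ and $Q$ therefore converge to the continuous law of $Q_\infty$. Pólya's theorem gives the uniform convergence. The third cumulant of $Q_\infty$ is $2\sqrt2\sum_{k\ge1}\mu_k^3$, so $Q_\infty$ is normal exactly when $\mu_1=0$. Finally, $\lambda_1^4\le\sum_k\lambda_k^4\le\lambda_1^2$, which gives the stated criterion. $\square$
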